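\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[font={small}]{caption}
\usepackage{hyperref}

\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\poly}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\etr}{\textsc{Etr}}
\newcommand{\etrinv}{\textsc{Etr-Inv}}
\newcommand{\seesaw}{\textsc{Seesaw}}
\newcommand{\mccf}{\textsc{Minimum Convex Cover}}
\newcommand{\mtcf}{\textsc{Minimum Triangle Cover}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Covering Polygons with Seesaws:\\ A Short Proof of $\ER$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \mccf\ problem asks whether a given simple polygon is a union of $k$ convex polygons.
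Abrahamsen [Covering polygons is even harder, FOCS 2021] proved that the problem is $\ER$-complete, and that the same holds when the pieces must be triangles.
We give a much shorter proof of both statements.

Our polygon is one large room with a step in its floor, a comb on each side wall, and small pockets under the floor.
The pockets are all of one kind, and each ties together the slopes of two lines.
Addition and multiplication both come from a single identity, the condition for three lines to be concurrent.
The only hardness result we rely on is that of \etrinv.
\end{abstract}

\section{Introduction}

Many geometric tasks are easy for convex shapes, so it is useful to write a polygon as a union of few convex pieces.
This problem goes back to the work of Pavlidis on pattern recognition~\cite{pavlidis}.
The pieces may overlap, and their corners may lie anywhere in the polygon, so it is not obvious that an optimal cover can be computed at all.
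O'Rourke~\cite{orourke} showed that it can, by translating the problem into a formula over the reals.
The problem was shown to be $\np$-hard by O'Rourke and Supowit~\cite{supowit} for polygons with holes, and by Culberson and Reckhow~\cite{culberson} for simple polygons.
Christ~\cite{christ} proved $\np$-hardness of covering with triangles.
For recent approximation algorithms, see~\cite{filtser,kleist}.

Abrahamsen~\cite{abrahamsen} determined the exact complexity: both covering problems are $\ER$-complete for simple polygons.
His proof builds on the one for the art gallery problem~\cite{aam} and is long.
It passes through a restricted covering problem with a four-part promise.
Values are stored in base pockets and sent through narrow corridors into six kinds of gadgets, and coordinates for the inversion gadgets were found with computer algebra.
For the art gallery problem, Stade~\cite{stade} has since given a considerably simpler proof.
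Meijer, Miltzow, Ockenfels, and Stojakovi\'c~\cite{birds} gave a short proof for a related hidden set problem, where the polygon may have holes.
For the covering problems, we know of no proof other than the original one.

In this paper, we prove Abrahamsen's theorem with one kind of pocket and no corridors.
All calculations can be checked by hand.

\subsection{Existential theory of the reals}

The problem \etr\ is the following.

\medskip\noindent
\textbf{Instance:} A Boolean combination of polynomial equations and inequalities with integer coefficients.

\noindent
\textbf{Question:} Can real values be assigned to the variables so that the formula is true?
\medskip

The class $\ER$ contains the problems that have a polynomial-time many-one reduction to \etr.
It contains $\np$ and is contained in $\mathsf{PSPACE}$~\cite{canny}.
The compendium~\cite{compendium} lists many complete problems.

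\subsection{Results}

A \emph{simple polygon} is the compact region enclosed by a simple closed polygonal curve.
The problem \mccf\ is defined as follows.

\medskip\noindent
\textbf{Instance:} A simple polygon $\poly$ with rational corners, and a positive integer $k$.

\noindent
\textbf{Question:} Is $\poly$ the union of $k$ convex polygons?
\medskip

We call the $k$ polygons \emph{pieces}.
In \mtcf, all pieces have to be triangles.

\begin{theorem}[first proved in~\cite{abrahamsen}]\label{thm:main}
\mccf\ and \mtcf\ are $\ER$-complete.
\end{theorem}

Membership is known~\cite{orourke,abrahamsen}, and we recall the reason.
If $\poly$ has $n$ corners, we may assume $k<n$, as otherwise a triangulation is a cover.
Separate the interior of a convex piece from each edge of $\poly$ by a line.
The resulting $n$ half-planes intersect in a convex subset of $\poly$ that contains the piece, so $n$ corners per piece suffice.
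Given the corners of the pieces, a real RAM can check the cover in polynomial time by going through the cells of the arrangement of all edges.
Problems with such a verifier are in $\ER$~\cite{erickson}.
The rest of the paper is about hardness.

\subsection{Structure of the paper and basic techniques}

We reduce \etrinv\ to an intermediate problem, \seesaw, and \seesaw\ to covering.
Section~\ref{sec:aux} defines the two problems and gives the second reduction.
Section~\ref{sec:red} gives the first one.

A \emph{seesaw} is a pair of lines that turn together about two points on the floor of a room.
Each line bounds a half-plane, and one half-plane grows when the other shrinks.
The constraints say that certain triples of half-planes cover the plane.
In the polygon, a seesaw becomes a pocket with two long, thin triangles sticking out of it.
Two combs cover all of the room except tiny regions where these triangles meet.

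Three observations make the proof short.
First, if three lines turn about collinear points, their concurrency is a linear condition, and moving one of the points off the line adds a product term.
So a step in the floor replaces the inversion gadgets.
Second, lines may cross freely in the room, so values can be compared wherever two lines meet, and no corridors are needed.
Third, if the two combs are almost parallel, then the gaps between their teeth cross only where we want them to.

Several ingredients come from earlier work.
From~\cite{abrahamsen} we take mutually invisible marked corners, pieces with an edge that turns about a reflex corner, and the use of two families of spikes to cover the irrelevant parts of the polygon.
Our pocket is an analogue for convex pieces of the nooks in~\cite{aam} and the copy nooks in~\cite{tucker,stade}.
Addition by three lines through collinear points is from~\cite{aam}.
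Stade~\cite{stade} observed that one inequality per occurrence of a variable is enough when the constraints are monotone.
Variables with tiny ranges were used in~\cite{packing,ccsp,abrahamsen}, and a large central chamber with gadgets along its walls also appears in~\cite{birds}.

\section{Auxiliary problems: \etrinv\ and \seesaw}\label{sec:aux}

We will choose a constant number of rational parameters, one after another, to be ``sufficiently small'' or ``sufficiently large''.
This can be done in polynomial time, for the following standard reason.
Each requirement on a parameter concerns a bounded number of previously constructed points and lines, and it is a first-order formula of bounded size.
By quantifier elimination, it depends only on the signs of some polynomials in the parameter that have bounded degree and coefficients of polynomial bit length.
By Cauchy's bound, the positive roots of these lie between $2^{-b}$ and $2^{b}$ for a polynomially bounded $b$.
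A requirement that holds for all small (or large) enough values therefore holds for $2^{-b}$ (or $2^b$).

\subsection{\etrinv}

\noindent
\textbf{Instance:} A set $\Phi$ of equations of the forms $x=1$, $x+y=z$, and $xy=1$, where $x,y,z$ are variables, not necessarily distinct.

\noindent
\textbf{Question:} Does $\Phi$ have a solution with all variables in $[1/2,2]$?

\begin{theorem}[Abrahamsen, Adamaszek, and Miltzow~\cite{aam}]\label{thm:inv}
\etrinv\ is $\ER$-complete.
\end{theorem}

We replace each equation $x=1$ by $x\cdot x=1$, so that only the last two forms occur.

\subsection{\seesaw}

We write points as $(X,Y)$ and call $Y$ the \emph{height}.
The \emph{tilt} of the line $X=a+sY$ is $s$.
Let
\[\Omega:=\{Y\geq 0\}\cup\{X\leq 0,\ Y\geq -1\}.\]
The boundary of $\Omega$ consists of the \emph{floor of depth $0$}, $\{X>0,\ Y=0\}$, the \emph{floor of depth $1$}, $\{X<0,\ Y=-1\}$, and a vertical step between them.

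A \emph{seesaw} of depth $d\in\{0,1\}$ consists of a segment $pq$ on the floor of depth $d$, with $p$ to the left of $q$, and two lines $\ell^-\ni p$ and $\ell^+\ni q$ that cross at a point $o$ below $pq$.
We call $pq$ the \emph{door}.
Let $L$ be the horizontal line through $o$.
Let $H^+$ be the closed half-plane to the left of $\ell^+$, and $H^-$ the one to the right of $\ell^-$.
Giving the seesaw the \emph{value} $x$ means applying the shear
\[(X,Y)\longmapsto (X+x(Y+d),\,Y),\]
which fixes $p$ and $q$ and adds $x$ to both tilts.
We denote the images of $\ell^\pm,H^\pm,o$ by $\ell^\pm(x),H^\pm(x),o(x)$.
The point $o(x)$ moves to the left along $L$ as $x$ grows.

We also reserve some space for each seesaw.
Given a height $h>0$, let $a^\pm$ be the point of $\ell^\pm$ at height $h$.
The triangle $pqa^\pm$ is the \emph{beam} of $\ell^\pm$.
We use \emph{local coordinates} $[u,v]$, the affine coordinates in which $o=[0,0]$, $p=[-1,1]$, and $q=[1,1]$.
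Then $a^\pm=[\pm g,g]$ for some $g>1$, and we put $e:=2g/(g-1)>2$.
The \emph{box} of the seesaw is the parallelogram $\{[u,v]: |u|\leq 2e,\ |v|\leq 1\}$.

\begin{definition}
A \emph{layout} consists of a height $h$, a set of seesaws, and a set of points called \emph{junctions} with heights in $(0,h)$, all rational, such that the following hold.
\begin{enumerate}
\item[\rm(L1)] The boxes are pairwise disjoint, and each meets $\Omega$ only in its top side. Each beam lies in $\Omega$ and meets the boundary of $\Omega$ only in its door.
\item[\rm(L2)] The beam of a line contains no junctions except those on that line.
\item[\rm(L3)] Each junction $z$ lies on two or three lines of seesaws. If it lies on two, then no other junction has the height of $z$, and $z$ comes with a \emph{fixed} closed half-plane bounded by the horizontal line through $z$.
\item[\rm(L4)] The three half-planes thus associated with a junction have distinct boundary lines and cover the plane.
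\end{enumerate}
\end{definition}

Suppose that each seesaw $S$ is given a value $x_S$.
The values \emph{satisfy} a junction if its three half-planes still cover the plane when each half-plane $H^\pm$ of a seesaw $S$ is replaced by $H^\pm(x_S)$.
The problem \seesaw\ is now the following.

\medskip\noindent
\textbf{Instance:} A layout, and a closed interval $I_S$ with rational endpoints for each seesaw $S$.

\noindent
\textbf{Question:} Are there values $x_S\in I_S$ that satisfy all junctions?

\begin{lemma}\label{lem:cover}
Given a layout, we can compute in polynomial time a rational $\eps_0>0$ with the following property.
From any instance of \seesaw\ with this layout and all intervals in $[-\eps_0,\eps_0]$, we can compute in polynomial time a simple polygon $\poly$ and an integer $k$ such that
\begin{enumerate}
\item[\rm(a)] if the instance has a solution, then $\poly$ is the union of $k$ triangles, and
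\item[\rm(b)] if $\poly$ is the union of $k$ convex polygons, then the instance has a solution.
\end{enumerate}
\end{lemma}

We prove the lemma in the next three subsections.
The number $\eps_0$ is chosen last, and we assume throughout that it is sufficiently small.

\subsection{The pockets}

Consider a seesaw with interval $I=[\alpha,\beta]$; see Figure~\ref{fig:pocket}.
In local coordinates, define
\[f^\pm:=[\mp e,\,0],\qquad c^\pm:=[\mp(2e-1),\,-1],\qquad m:=[-2e,\,0].\]
The choice of $e$ makes $c^+,f^+,p,a^+$ collinear, and likewise $c^-,f^-,q,a^-$.
The \emph{pocket} $N$ is the union of
\begin{itemize}
\item the triangle $B$ with corners $m$, $[2e,0]$, and $[0,-1]$,
\item the trapezoid $f^+f^-qp$, and
\item the two \emph{spikes}, which are the triangles $c^+f^+o(\alpha)$ and $c^-f^-o(\beta)$.
\end{itemize}
The trapezoid stands on the top side of $B$, and one spike protrudes from each of the other two sides.
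So $N$ is a simple polygon contained in the box, and $c^+,c^-,m$ are convex corners of it.

The \emph{cone} of a convex corner is the region between the two rays that start at the corner and follow its edges.
A convex subset of a polygon that contains such a corner lies in the cone of the corner.
The cone of $c^+$ meets $L$ in the segment $f^+o(\alpha)$, and that of $c^-$ meets $L$ in $o(\beta)f^-$.

For $x\in I$, let $T^\pm(x)$ be the intersection of the cone of $c^\pm$ with $H^\pm(x)$.
This is a triangle, and it tends to the triangle $c^\pm a^\pm o$ as $\eps_0\to0$.
Denote its corners by $c^\pm,a^\pm_x,b^\pm_x$, where $a_x^\pm$ is close to $a^\pm$ and $b_x^\pm$ is close to $o$.

\begin{figure}
\centering
\begin{tikzpicture}[xscale=1.15,yscale=1.4]
\fill[black!12] (-4.5,0)--(4.5,0)--(0,-1)--cycle;
\begin{scope}
\clip (-5.2,-1.1) rectangle (5.2,2.1);
\fill[blue,opacity=0.2] (-3.5,-1)--(-0.091,-0.091)--(9,9)--cycle;
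\fill[orange,opacity=0.3] (3.5,-1)--(0.091,-0.091)--(-9,9)--cycle;
\end{scope}
\draw[dashed] (0,0)--(2.1,2.1) node[right]{$\ell^+(x)$};
\draw[dashed] (0,0)--(-2.1,2.1) node[left]{$\ell^-(x)$};
\draw[dotted] (-4.5,0)--(5.2,0) node[right]{$L$};
\draw[thick] (-5.2,1)--(-1,1)--(-2.25,0)--(-4.5,0)--(-2.739,-0.391)--(-3.5,-1)--(-1.909,-0.576)--(0,-1)--(1.909,-0.576)--(3.5,-1)--(2.739,-0.391)--(4.5,0)--(2.25,0)--(1,1)--(5.2,1);
\foreach \a/\b in {-3.5/-1,3.5/-1,-4.5/0} \node[circle,fill=red,inner sep=1.5pt] at (\a,\b){};
\node[left] at (-3.5,-1){$c^+$};
\node[right] at (3.5,-1){$c^-$};
\node[left] at (-4.5,0){$m$};
\node[above left] at (-2.25,0){$f^+$};
\node[above right] at (2.25,0){$f^-$};
\node at (-1.4,1.14){$p$};
\node at (1.4,1.14){$q$};
\node at (0,-0.27){$o(x)$};
\node at (0,-0.72){$B$};
\node at (1.0,1.75){$T^+(x)$};
\node at (-1.0,1.75){$T^-(x)$};
\end{tikzpicture}
\caption{A pocket in local coordinates, with its three marked corners in red. When $o(x)$ moves along $L$, one of the two long triangles gains ground in the room and the other loses ground.}
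\label{fig:pocket}
\end{figure}

\begin{lemma}\label{lem:pocket}
Let $\poly$ be a polygon that consists of $N$ and a closed set that meets $N$ only in the door.
\begin{enumerate}
\item[\rm(a)] For every $x\in I$, the triangles $B,T^+(x),T^-(x)$ cover $N$, and $T^\pm(x)\subset N\cup pqa_x^\pm$.
\item[\rm(b)] Let $Q^+,Q^-\subset\poly$ be convex polygons with $c^\pm\in Q^\pm$ that together cover the segment $f^+f^-$.
Then there is an $x\in I$ such that $Q^+\subset N\cup T^+(x)$ and $Q^-\subset N\cup T^-(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The point $o(x)$ lies on the side $a_x^+b_x^+$ of $T^+(x)$, so $b_x^+$ is on or below $L$.
Hence $L$ and the door cut $T^+(x)$ into a part of its spike, the quadrilateral $f^+o(x)qp$, and the triangle $pqa^+_x$.
What remains of the spike is within the triangle $o(x)o(\alpha)b^+_x$.
This triangle is close to $o$ and on or below $L$, so it is in $B$.
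The situation for $T^-(x)$ is symmetric, and the two quadrilaterals cover the trapezoid.

(b) We have $Q^+\cap L\subset f^+o(\alpha)$ and $Q^-\cap L\subset o(\beta)f^-$.
Therefore $f^+\in Q^+$ and $f^-\in Q^-$.
As the two closed sets cover $f^+f^-$, they have a common point on it, and this point is $o(x)$ for some $x\in I$.
Let $r\in Q^+\setminus N$.
The segments from $f^+$ and from $o(x)$ to $r$ lie in $\poly$, so both pass through the door.
Thus $r$ is above the door's line, on or to the right of the line $f^+p$, and on or to the left of the line $o(x)q$.
This means that $r\in pqa^+_x\subset T^+(x)$.
The argument for $Q^-$ is symmetric.
\end{proof}

\subsection{The room and its combs}

Nothing in this subsection depends on the intervals or on $\eps_0$.
Choose $W$ so that all boxes and beams lie in the strip $|X|<W$.
The \emph{room} is $R:=\Omega\cap\{|X|\leq W,\ Y\leq h+1\}$; see Figure~\ref{fig:room}.
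Choose $\eta>0$ so that any two distinct numbers among $0$, $h$, and the heights of the junctions differ by more than $4\eta$.
Next, choose $\sigma>0$ so small that $\sigma W<\eta$ and that, for every seesaw,
\begin{equation}\label{eq:steep}
\text{every segment from a point of the box on or below $L$ to the door has } |\Delta Y|>2\sigma|\Delta X|.
\end{equation}
Let $\varphi:=Y+\sigma X$.
For a junction $z$ and $0<\tau<\eta$, define the open parallelogram
\[V_z:=\{\,|Y-Y(z)|<\tau,\ |\varphi-\varphi(z)|<\tau\,\}.\]
It shrinks to $z$ as $\tau\to0$.
Using (L2), we choose $\tau$ so small that distinct values $\varphi(z)$ differ by more than $2\tau$, that the closure $\overline{V_z}$ lies in the interior of $R$, and that for every line $\ell^\pm$ of a seesaw,
\begin{equation}\label{eq:V}
\begin{aligned}
&\text{if $z\in\ell^\pm$, then $\overline{V_z}$ is in the interior of the angle $a^\pm c^\pm o$;}\\
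&\text{if $z\notin\ell^\pm$, then $\overline{V_z}$ is disjoint from the triangle $c^\pm a^\pm o$.}
\end{aligned}
\end{equation}

The \emph{horizontal gap} of $z$ is the strip $|Y-Y(z)|<\tau$, minus the fixed half-plane of $z$ if there is one.
The \emph{slanted gap} of $z$ is the strip $|\varphi-\varphi(z)|<\tau$.
Let $U_z$ be the intersection of the two gaps, that is, $V_z$ minus the fixed half-plane.

The \emph{horizontal bands} are the components of $[-W,W]\times[0,h+1]$ minus all horizontal gaps, together with the \emph{basement} $[-W,0]\times[-1,\eta]$.
The \emph{slanted bands} are the components of
\[\Pi:=\{\,|X|\leq W,\ 2\eta\leq\varphi\leq h-2\eta\,\}\subset R\]
minus all slanted gaps.
Every band is a closed parallelogram with two vertical sides.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.05]
\filldraw[fill=black!8,thick] (-5,-0.6)--(0,-0.6)--(0,0)--(3,0)--(3,0.15)--(5,-0.05)--(3.8,0.55)--(5,0.95)--(3,1.15)--(3,1.31)--(5,1.11)--(3.8,1.75)--(5,2.1)--(3,2.3)--(3,3)--(-5,3)--(-3.8,2.29)--(-5,1.58)--(-3,1.58)--(-3,1.42)--(-5,1.42)--(-3.8,0.71)--(-4.6,0.25)--(-5,0.2)--(-4.75,0.14)--(-5,0)--(-4.3,0)--(-3.8,-0.2)--cycle;
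\fill[black!25] (-3,1.42) rectangle (3,1.58);
\fill[black!25] (-3,1.75)--(3,1.15)--(3,1.31)--(-3,1.91)--cycle;
\fill[red!60] (0.3,1.42)--(1.9,1.42)--(0.3,1.58)--(-1.3,1.58)--cycle;
\draw[dotted] (-3,-0.6)--(-3,3) (3,0)--(3,3);
\draw[blue] (-0.9,-0.6)--(0.986,2.7) (1.2,0)--(-0.42,2.7) (2.1,0)--(-1.14,2.7);
\foreach \a/\b in {-0.9/-0.6,1.2/0,2.1/0} \filldraw[blue] (\a,\b)--++(-0.12,-0.13)--++(0.24,0)--cycle;
\node at (1.45,1.8){$U_z$};
\node at (-2.4,2.55){$R$};
\end{tikzpicture}
\caption{A sketch of $\poly$ with a single junction $z$, not to scale. The left comb covers the room except for the horizontal gap. The right comb covers that gap except for $U_z$. Three pockets and one line from each are shown in blue.}
\label{fig:room}
\end{figure}

\begin{lemma}\label{lem:bands}
The part of $R$ that is in no band is the union of the sets $U_z$.
\end{lemma}

\begin{proof}
The set $U_z$ lies in both gaps of $z$ and above height $3\eta$, so it meets no band.
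Conversely, let $r\in R$ be in no band.
Then $r$ is in the horizontal gap of a junction $z$.
Hence $|\varphi(r)-Y(z)|<2\eta$, so $r\in\Pi$, and $r$ is also in the slanted gap of a junction $z'$.
It follows that $|Y(z)-Y(z')|<2\tau+2\sigma W<4\eta$, so $z$ and $z'$ have the same height.
By (L3) they have the same horizontal gap, and $r\in U_{z'}$.
\end{proof}

Let $M>3W$.
Each band gets two triangles, its \emph{teeth}.
For a horizontal band, extend the top and bottom sides to the line $X=-M$.
Each of the two points obtained is the \emph{tip} of a tooth whose base is the right side of the band.
For a slanted band, the tips are found in the same way on the line $X=M$, and the base is the left side.
The two teeth cover the band, since their inner edges cross halfway between the tips and the base, which is outside the strip $|X|\leq W$.
Within this strip, the teeth are contained in the band.

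We choose $M$ so large that the following hold.
All rays in the cone of a tip have a slope $\Delta Y/\Delta X$ that differs by less than $\sigma/2$ from $0$ if the band is horizontal, and from $-\sigma$ if it is slanted.
Moreover, the two cones of the basement stay below height $2\eta$ for $X\leq W$.
Every other cone coincides with its tooth in the strip $|X|\leq W$.
Thus no cone of a tip meets any $U_z$.

\subsection{From seesaws to covers}

Let $\poly$ be the union of the room, the teeth, and the pockets.
This is a simple polygon.
Indeed, the room and the horizontal teeth meet each horizontal line of height in $[-1,h+1]$ in a single segment containing the range $-W\leq X\leq 0$, so they form a simple polygon.
The remaining parts are pairwise disjoint simple polygons, each attached along one segment: a pair of slanted teeth along the right wall, or a pocket along its door.

The \emph{marked corners} are the tips of the teeth and the corners $c^+,c^-,m$ of all pockets.
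They are distinct convex corners of $\poly$, with the cones described above.
Let $k$ be their number.
As usual, two points \emph{see} each other if the segment between them lies in $\poly$.

\begin{lemma}\label{lem:invisible}
A point of a pocket on or below its line $L$ is not seen by any marked corner outside that pocket.
No two marked corners see each other.
\end{lemma}

\begin{proof}
A segment that leaves the pocket from such a point goes upwards through the door.
It cannot end at a marked corner of another pocket, because it would have to go downwards through that pocket's door.
By~\eqref{eq:steep}, it is too steep to lie in the cone of a tip.

It remains to consider two marked corners of one pocket, or two tips.
The cone of $c^+$ contains neither $c^-$ nor $m$, and the cone of $c^-$ does not contain $m$.
Two tips on the same side lie on a vertical line, and their cones contain no vertical ray.
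If tips on opposite sides saw each other, the slope of the segment would differ by less than $\sigma/2$ from both $0$ and $-\sigma$.
\end{proof}

We now fix $\eps_0$.
In addition to what was needed for the pockets, we require the following for all intervals in $[-\eps_0,\eps_0]$, all values in these intervals, and all junctions $z$.
\begin{enumerate}
\item[(E1)] Each triangle $pqa^\pm_x$ lies in $R$.
\item[(E2)] The set $T^\pm(x)\cap V_z$ equals $H^\pm(x)\cap V_z$ if $z\in\ell^\pm$, and it is empty otherwise.
\item[(E3)] The three half-planes of $z$, after shearing, cover everything outside $V_z$.
\end{enumerate}
For small $\eps_0$, we get (E1) from (L1) and (E2) from~\eqref{eq:V}.
For (E3), note that by (L4) the normals of the three half-planes positively span the plane, and this survives small shears.
So the uncovered set is either empty or the open triangle bounded by the three lines, and the corners of that triangle tend to $z$.

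By (E3), the values satisfy $z$ exactly when the three half-planes cover $V_z$, that is, when the ones that belong to seesaws cover $U_z$.
With (E2), we conclude that
\begin{equation}\label{eq:local}
\text{the values $x_S$ satisfy $z$}\iff\text{the triangles $T^\pm(x_S)$ of all seesaws $S$ together cover $U_z$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
(a) Given a solution, take all teeth and, for each seesaw $S$, the triangles $B$, $T^+(x_S)$, and $T^-(x_S)$.
These are $k$ triangles.
By Lemma~\ref{lem:pocket}(a) and (E1), they lie in $\poly$ and cover the pockets.
By Lemma~\ref{lem:bands} and~\eqref{eq:local}, they cover the room.

(b) Suppose that $\poly$ is the union of $k$ convex pieces.
By Lemma~\ref{lem:invisible}, each marked corner lies in exactly one piece, and each piece contains exactly one marked corner.
Consider the pocket $N$ of a seesaw $S$, and let $Q^\pm$ be the piece containing $c^\pm$.
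By the same lemma, the pieces of marked corners outside $N$ miss the segment $f^+f^-$, and hence a neighbourhood of it.
The piece of $m$ has no point above $L$.
So $Q^+$ and $Q^-$ cover the points of the trapezoid just above $f^+f^-$, and being closed, they cover $f^+f^-$.
Lemma~\ref{lem:pocket}(b) gives a value $x_S\in I_S$ with $Q^\pm\subset N\cup T^\pm(x_S)$.

No set $U_z$ meets a pocket, the piece of a corner $m$, or the piece of a tip.
Hence each $U_z$ is covered by the triangles $T^\pm(x_S)$, and the values are a solution by~\eqref{eq:local}.
\end{proof}

\section{Reduction from \etrinv\ to \seesaw}\label{sec:red}

Let $\Phi$ be an instance of \etrinv.
We construct a layout from $\Phi$, together with intervals that depend on a parameter $\eps\in(0,1/24]$ and lie in $[0,6\eps]\subset[0,1/4]$.
The layout will not depend on $\eps$, so we can choose $\eps$ afterwards.

\subsection{Three concurrent lines}

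For $d\in\{0,1\}$, define
\[F_d(x_0,x_1,x_2):=2x_1-x_2-(1+d)x_0+d\,x_0(x_2-x_1).\]
On $[0,1/4]^3$, this function is increasing in $x_1$ and decreasing in $x_0$ and $x_2$.
For a number $t$, consider the lines
\begin{equation}\label{eq:lines}
\lambda_i:\quad X=2t+i-(t+i)Y,\qquad i=0,1,2.
\end{equation}
All three pass through $(t,1)$.
The \emph{pivot} of $\lambda_0$ is its point of height $-d$, and the pivots of $\lambda_1$ and $\lambda_2$ are their points of height $0$.

\begin{lemma}\label{lem:three}
Turn each $\lambda_i$ about its pivot so that its tilt increases by $x_i\in[0,1/4]$.
Then the closed half-planes to the right of $\lambda_0$, to the left of $\lambda_1$, and to the right of $\lambda_2$ cover the plane if and only if $F_d(x_0,x_1,x_2)\geq0$.
The three opposite closed half-planes cover the plane if and only if $F_d(x_0,x_1,x_2)\leq0$.
\end{lemma}

\begin{proof}
After subtracting $2t-tY$ from $X$, the turned lines are $X=g_i(Y)$, where
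\[g_0=x_0(Y+d),\qquad g_1=1+(x_1-1)Y,\qquad g_2=2+(x_2-2)Y.\]
Their tilts are strictly decreasing in $i$.
The first triple of half-planes misses the points with $g_1<X<\min(g_0,g_2)$, and the second misses those with $\max(g_0,g_2)<X<g_1$.
Both $\min(g_0,g_2)-g_1$ and $g_1-\max(g_0,g_2)$ are largest where $g_0=g_2$, which is at height $Y^*=(2-dx_0)/(2+x_0-x_2)$.
The claims follow from
\[g_1(Y^*)-g_0(Y^*)=\frac{(1-dx_0)(2+x_0-x_2)+(x_1-1-x_0)(2-dx_0)}{2+x_0-x_2}=\frac{F_d(x_0,x_1,x_2)}{2+x_0-x_2}.\qedhere\]
\end{proof}

\subsection{Rewriting the formula}

We turn $\Phi$ into a system $\Psi$ in which every variable has a \emph{range} and a \emph{depth}.
Every equation will have the form $F_d(x_0,x_1,x_2)=0$, where $x_0$ has depth $d$ and $x_1,x_2$ have depth $0$.
Unless we say otherwise, a variable has range $[0,6\eps]$ and depth $0$.

For each variable $x$ of $\Phi$, there is a variable $\tilde x$ with range $[\eps/2,2\eps]$, which stands for $\eps x$.
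Two more variables have the one-point ranges $\{0\}$ and $\{\eps^2/2\}$, and we denote them by their values.
Since $F_0=2x_1-x_0-x_2$, we can express an equation $a+b=a'+b'$ as $F_0(a,\mu,b)=0$ and $F_0(a',\mu,b')=0$ with a new variable $\mu$.

An equation $x+y=z$ of $\Phi$ becomes $\tilde x+\tilde y=\tilde z+0$.
For an equation $xy=1$, we add new variables $u,v$, a new variable $r$ of depth $1$, and the equations
\[u+\eps^2/2=\tilde x+\tilde y,\qquad v+0=u+\tilde y,\qquad F_1(r,\tilde x,\tilde x)=0,\qquad F_1(r,u,v)=0.\]
The third one says that $r=\tilde x/2$.
So the first three determine $u,v,r$ from $\tilde x,\tilde y$, and these values, like those of the variables $\mu$, lie in $[0,6\eps]$.
Substituting them gives
\[F_1(r,u,v)=u-\tilde y-\tilde x+\tilde x\tilde y/2=(\tilde x\tilde y-\eps^2)/2.\]
Thus the fourth equation says that $\tilde x\tilde y=\eps^2$, and we have shown the following.

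\begin{lemma}\label{lem:psi}
For every $\eps\in(0,1/24]$, the system $\Psi$ has a solution within its ranges if and only if $\Phi$ has a solution in $[1/2,2]$.
Only the ranges of $\Psi$ depend on $\eps$.
\end{lemma}

\subsection{Placing the seesaws}

Split each equation of $\Psi$ into the inequalities $F_d\geq0$ and $F_d\leq0$, and number all the inequalities $1,\ldots,n$.
Each of the $3n$ occurrences of a variable will be \emph{represented} by its own seesaw, whose interval is the range of the variable.

\paragraph{Main lines.}
For inequality $j$, draw the three lines~\eqref{eq:lines} with $t=t_j:=(-1)^d j/(4n+1)$.
We call them \emph{main lines}, and we make their common point $(t_j,1)$ a junction.
No other main line passes through this point.

The numbers $t_j$ are distinct, and $0<|t_j|<1/4$.
If $d=1$, then $t_j<0$, so $\lambda_0$ has its pivot $(3t_j,-1)$ on the floor of depth $1$ and passes to the left of the origin.
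All other pivots are points $(2t_j+i,0)$ on the floor of depth $0$.
The pivots are distinct.
Two main lines whose parameters differ by $\Delta t$ and $\Delta i$ cross at height $(2\Delta t+\Delta i)/(\Delta t+\Delta i)$, which is positive because $|\Delta t|<1/2$ and $\Delta i$ is an integer.

The line $\lambda_i$ will be one of the two lines of the seesaw for the occurrence $x_i$.
We call a seesaw \emph{positive} if its main line is $\ell^+$, and \emph{negative} if it is $\ell^-$.
For an inequality $F_d\geq0$, we let the seesaw of $x_1$ be positive and those of $x_0,x_2$ negative.
For $F_d\leq 0$, we do the opposite.
By Lemma~\ref{lem:three}, the junction $(t_j,1)$ is satisfied exactly when the values of the three seesaws obey inequality $j$.
By the monotonicity of $F_d$, the inequality stays true if we increase the values of positive seesaws and decrease those of negative ones.

\paragraph{Link lines.}
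The other line of a seesaw is its \emph{link line}.
For the moment, it passes through the same pivot as the main line.
Its tilt is smaller than that of the main line if the seesaw is positive, and larger if it is negative.
The difference is at most $\gamma$, where $\gamma$ is so small that any two link lines cross at positive height and those of depth $1$ pass to the left of the origin.
For each pair of a positive and a negative seesaw that represent the same variable, we make the crossing of their link lines a junction.

We choose the link lines one at a time, adding each junction as soon as its two lines exist.
The new line must avoid every point of positive height that lies on two earlier lines, or that lies on one earlier line and has the height of an earlier junction.
There are $O(n^3)$ such points, and each rules out at most one tilt.
So a suitable tilt can be found among $O(n^3)$ equally spaced candidates.
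In the end, each junction lies only on the lines that define it, and each junction of two link lines has a height of its own.

\paragraph{Doors.}
Fix a height $h$ above all junctions.
Translate each link line horizontally by a small distance $w>0$, to the left for positive seesaws and to the right for negative ones, and let the junctions follow their lines.
Each pivot then opens into a door of width $w$, and the two lines cross below it, so we have seesaws.
The main lines have not moved.
As $w\to0$, the point $o$ tends to the pivot and $e\to2$, so each box shrinks to its pivot.
Each beam tends to the part of its untranslated line between the pivot and height $h$.
Hence, for sufficiently small $w$, we have (L1), (L2), and the conditions on incidences and heights in (L3).

Consider the junction $z$ of a positive seesaw $S$ and a negative seesaw $S'$.
The half-planes of their link lines are $H^-_S$ and $H^+_{S'}$.
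They miss an open wedge with apex $z$, which lies entirely above or entirely below $z$.
We let the fixed half-plane of $z$ be the one that contains this wedge.
Now (L3) and (L4) hold, the latter also at the junctions $(t_j,1)$ since $F_d(0,0,0)=0$, and we have a layout.

\begin{lemma}\label{lem:link}
The junction $z$ of $S$ and $S'$ is satisfied if $x_S=x_{S'}$.
If it is satisfied, then $x_S\leq x_{S'}$.
\end{lemma}

\begin{proof}
The two seesaws have the same depth $d$, namely that of their variable.
If their values are equal, then both half-planes undergo the same shear.
This shear maps the fixed half-plane to itself, so the plane remains covered.

If $z$ is satisfied, then the closed half-planes $H^-_S(x_S)$ and $H^+_{S'}(x_{S'})$ cover the complement of the fixed half-plane, and hence the horizontal line through $z$.
On this line, they consist of the points with $X\geq X(z)+x_S(Y(z)+d)$ and $X\leq X(z)+x_{S'}(Y(z)+d)$, respectively.
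As $Y(z)+d>0$, we get $x_S\leq x_{S'}$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\Phi$, construct the layout above.
Compute $\eps_0$ by Lemma~\ref{lem:cover}, and set $\eps:=\min\{\eps_0/6,1/24\}$.
This fixes the intervals, and the lemma gives $\poly$ and $k$ in polynomial time.

Suppose that $\Phi$ has a solution.
Then so does $\Psi$, by Lemma~\ref{lem:psi}.
Give each seesaw the value of the variable that it represents.
By Lemmas~\ref{lem:three} and~\ref{lem:link}, all junctions are satisfied, so $\poly$ is the union of $k$ triangles.

Suppose that $\poly$ is the union of $k$ convex polygons.
Then there are values $x_S\in I_S$ that satisfy all junctions.
Every variable that occurs in $\Psi$ is represented by both positive and negative seesaws.
Assign to it the largest value of its positive seesaws, which lies in its range.
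By Lemma~\ref{lem:link}, this is at most the value of each of its negative seesaws.
The values $x_S$ obey all $n$ inequalities, so by monotonicity the assigned values do too.
Hence $\Psi$ has a solution, and so does $\Phi$.

The same map is therefore a reduction from \etrinv\ to both covering problems, and they are $\ER$-hard by Theorem~\ref{thm:inv}.
\end{proof}

\section{Concluding remarks}

As in~\cite{abrahamsen}, the polygon either has a cover by $k$ triangles or has no cover by $k$ convex polygons.
Hardness therefore holds for every class of convex pieces that includes the triangles.

Abrahamsen also outlines, in a closing remark, how to modify his construction so that no three corners are collinear.
That refinement is not part of Theorem~\ref{thm:main}, and we have not reproved it: our linear equations rely on doors that lie on a common line.
It would be interesting to find an equally short reduction for polygons in general position.

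\end{document}
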